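# A short proof of linear error bounds for Solomonoff induction of selected bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauwens and Kuznetsov bounded the error of Solomonoff induction on the bits fixed by a computable pattern. Their proof uses games, and their bounds are exponential in the length $k$ of a program for the pattern. We replace the games by one explicit semimeasure, verified by one inequality. The resulting bounds are linear in $k$. This answers a question of theirs and contains their theorem on online classification, with no time bound. We also show that the worst-case total error on the first $N$ bits has order exactly $\log N$.

## 1. Introduction

A *semimeasure* is a function $P:\{0,1\}^*\to[0,1]$ with $P(x)\ge P(x0)+P(x1)$. Let $M$ be any maximal lower semicomputable semimeasure [6]. Maximality means that for every lower semicomputable semimeasure $P$ there is a constant $c$ with $P\le cM$.

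Logarithms are binary, and $\bar b=1-b$. We write $x\sqsubseteq z$ if $x$ is a prefix of $z$, and $x\sqsubset z$ if it is a proper prefix. Programs are binary strings for a fixed optimal universal machine.

Let $T\subseteq\{0,1\}^*$ be decided by a program of length $k\ge1$. Let $\omega$ be an infinite sequence with all its prefixes in $T$. Define the set of *selected positions* and the prediction errors by

$$
J=\{n:\omega_{<n}\bar\omega_n\notin T\},\qquad
e_n=\frac{M(\omega_{<n}\bar\omega_n)}{M(\omega_{<n}0)+M(\omega_{<n}1)} .
$$

Throughout, $N\ge4$. Implicit constants do not depend on $T$, $k$, $\omega$ or $N$.

### Previous results

Hutter [3] asked whether Solomonoff induction learns the selected bits. Lattimore, Hutter and Gavane [5] proved that $e_n\to0$ along $J$, using an unpublished theorem of Lempp, Miller, Ng and Turetsky. They asked whether $\sum_{n\in J}e_n$ is at most linear in the complexity of the pattern.

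The best bounds I know of are those of Bauwens and Kuznetsov [2]. The first two rows below are their main theorem, Theorem 1.1. The last two are their Theorems 1.3 and 1.2; the lower bound builds on Andreev and Kumok [1].

| Quantity | Bound in [2] | This paper |
|---|---|---|
| $\sum_{n\in J}e_n^\gamma$, for fixed $\gamma>1$ | $O(k^{2\gamma}2^{\gamma k})$ | $O(k)$ |
| $\sum_{n\in J,\,n\le N}e_n$ | $O(k^22^k\log^2N\log^2\log N)$ | $O(k\log N)$ |
| $\sum e_n^\gamma$ over the labels of a classifier | $O(k^{1+\gamma}\log^{2\gamma}k)$, with a fixed time bound | $O(k)$, with no time bound |
| $\sup_\omega\sum_{n\in J,\,n\le N}e_n$ for one fixed $T$ | $\Omega(\log N/\log^2\log N)$, for infinitely many $N$ | $\Omega(\log N)$, for all large $N$ |

Whether their main theorem holds with bounds polynomial in $k$ is left open in [2]. Their proof reduces the theorem to a flow-flow game and then to a weight-flow game. It wins a threshold version of the second game by a flow-pushing algorithm with a potential argument, and then combines these strategies.

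### What is new

**Theorem 1.** For every integer $i\ge1$,

$$
\#\{n\in J: e_n>2^{-i}\}\le 2^i\bigl(2k+2\log i+O(1)\bigr). \tag{1}
$$

Consequently, for every fixed $\gamma>1$,

$$
\sum_{n\in J}e_n^\gamma=O(k)
\qquad\text{and}\qquad
\sum_{n\in J,\ n\le N}e_n=O\bigl((k+\log\log N)\log N\bigr).
$$

Theorem 1 implies both parts of the main theorem of [2]. **Section 2 is its complete proof**, and it uses nothing about $M$ beyond the definition. The later sections are supplements that determine the exact dependence on $N$.

**Theorem 2.** We have $\sum_{n\in J}e_n/\log(n+1)=O(k)$. In particular, $\sum_{n\in J,\,n\le N}e_n=O(k\log N)$.

**Theorem 3.** Let $T$ be the tree of strings in which each even-numbered bit repeats the preceding bit. For every large $N$, some branch $\omega$ of $T$ has $\sum_{n\in J,\,n\le N}e_n=\Omega(\log N)$.

### The idea

Where the pattern forces the next bit, the mass that $M$ gives to the other bit is wasted. Suppose the wasted mass exceeds $\varepsilon$ times the useful mass. Moving it to the correct bit would then gain a factor $1+\varepsilon$ over $M$. Since $M$ is maximal, this cannot happen often.

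Such a comparison works directly for predictors with a reflective oracle, as shown by Kusum [4]. For $M$, the obstacle is that the modified function need not be lower semicomputable. We therefore spend the wasted mass on a copy of $M$ that is *frozen at the last stage of its enumeration at which we could afford it*. The copies also waste mass, which pays for further copies. The gains thus multiply, and this makes the bound linear in $k$.

As in [2], we build a semimeasure from the enumeration of $M$ and group the errors by dyadic size.

## 2. Proof of Theorem 1

Fix a computable sequence $M_0\le M_1\le\cdots$ of positive rational-valued semimeasures converging to $M$.

(This is standard. Take computable nondecreasing rational approximations $\alpha_t(x)\to M(x)$, and a rational $\delta>0$ with $\delta2^{-|x|}\le M(x)$ for all $x$. Put $M_t(x)=\delta2^{-|x|}$ if $|x|\ge t$, and $M_t(x)=\max\{\alpha_t(x),\,M_t(x0)+M_t(x1)\}$ otherwise.)

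### The semimeasure

Let $p$ be any program, not necessarily total, and let $\varepsilon\in(0,1)$ be rational. Say that a string $xb$, where $b$ is a bit, is *marked at stage $t$* if

$$
p\text{ rejects }x\bar b\qquad\text{and}\qquad \varepsilon M_t(xb)<M_t(x\bar b).
$$

A string may be marked at one stage and unmarked at a later one. For a finite set $S$ of nonempty strings, put

$$
M^S(z)=\sup\{M_t(z):\text{every string in }S\text{ is marked at stage }t\},
$$

with $\sup\emptyset=0$. The function $M^S$ is either $0$, one of the $M_t$, or $M$. So it is a semimeasure. Moreover,

$$
\varepsilon\,M^{S\cup\{xb\}}(xb)\le M^S(x\bar b), \tag{2}
$$

because every stage $t$ allowed on the left is allowed on the right and satisfies $\varepsilon M_t(xb)<M_t(x\bar b)$.

Let $[z]$ be the set of nonempty prefixes of $z$. If $p$ accepts all strings in $[z]$, define

$$
B(z)=\sum_{S\subseteq[z]}\varepsilon^{|S|}\,M^S(z). \tag{3}
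$$

Otherwise let $B(z)=0$.

**Lemma 4.** $B$ is a semimeasure, and it is lower semicomputable uniformly in $p$ and $\varepsilon$.

*Proof.* Being accepted by $p$ and being marked at stage $t$ are computably enumerable conditions. This gives lower semicomputability. On the empty string, $B$ equals $M$ and so is at most $1$.

It remains to show $B(x0)+B(x1)\le B(x)$. We may assume that $p$ accepts all of $[x]$, since otherwise all three values vanish. If $p$ also accepts $xb$, then

$$
B(xb)=\sum_{S\subseteq[x]}\varepsilon^{|S|}\Bigl(M^S(xb)+\varepsilon M^{S\cup\{xb\}}(xb)\Bigr).
$$

If $p$ accepts both children of $x$, neither is ever marked, so the second term in the bracket is $0$. If $p$ accepts only $xb$, then $B(x\bar b)=0$, and the second term is at most $M^S(x\bar b)$ by (2). If $p$ accepts neither child, both have value $0$. In every case,

$$
B(x0)+B(x1)\le\sum_{S\subseteq[x]}\varepsilon^{|S|}\bigl(M^S(x0)+M^S(x1)\bigr)\le B(x).\qquad\square
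$$

### Counting the errors

Write $B_{p,i}$ for $B$ with $\varepsilon=2^{-i}$. The weights $2^{-2|p|-2}i^{-2}$, taken over all $p$ and all $i\ge1$, have sum less than $1$. The corresponding mixture of the $B_{p,i}$ is therefore a lower semicomputable semimeasure. By maximality there is a single constant $c$ such that

$$
B_{p,i}\le c\,4^{|p|}\,i^2M\qquad\text{for all }p,i. \tag{4}
$$

Now let $p$ be the $k$-bit program deciding $T$, and let $\varepsilon=2^{-i}$. Put

$$
z=\omega_{\le N},\qquad E=\{\omega_{\le n}:n\in J,\ n\le N,\ e_n>\varepsilon\}.
$$

For $xb\in E$, the program rejects $x\bar b$, and $\varepsilon M(xb)<M(x\bar b)$. The inequality is strict, so $xb$ is marked at all large stages. Hence $M^S=M$ for every $S\subseteq E$, and

$$
B_{p,i}(z)\ge\sum_{S\subseteq E}\varepsilon^{|S|}M(z)=(1+\varepsilon)^{|E|}M(z). \tag{5}
$$

Since $M(z)>0$ and $\log(1+\varepsilon)\ge\varepsilon$, inequalities (4) and (5) give

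$$
\varepsilon|E|\le2k+2\log i+\log c.
$$

Letting $N\to\infty$ proves (1).

Group the errors by the intervals $(2^{-i},2^{1-i}]$. For $\gamma>1$, the bound (1) gives

$$
\sum_{n\in J}e_n^\gamma\le2^\gamma\sum_{i\ge1}2^{-(\gamma-1)i}\bigl(2k+2\log i+O(1)\bigr)=O(k).
$$

Among the first $N$ positions, errors of size at most $1/N$ contribute at most $1$ in total. Therefore

$$
\sum_{n\in J,\ n\le N}e_n\le1+2\sum_{i=1}^{\lceil\log N\rceil}\bigl(2k+2\log i+O(1)\bigr)=O\bigl((k+\log\log N)\log N\bigr).
$$

This proves Theorem 1. $\blacksquare$

## 3. Consequences and a refinement

### Online classification

As in [2], fix a computable prefix-free encoding $x\mapsto\langle x\rangle$ for which the set of prefixes of codewords is decidable.

**Corollary 5.** Fix $\gamma>1$. Let $f:\{0,1\}^*\to\{0,1\}$ be computed by a $k$-bit program. For arbitrary strings $x_1,x_2,\dots$, let $\omega=\langle x_1\rangle f(x_1)\langle x_2\rangle f(x_2)\cdots$. Then the sum of $e_n^\gamma$ over the positions of the labels $f(x_j)$ is $O(k)$.

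*Proof.* Let $T$ consist of the prefixes of all such sequences for this $f$. A program of length $k+O(1)$ decides $T$ by parsing its input and checking each label. Every label position is selected, so Theorem 1 applies. $\square$

### Linear dependence on $k$ is optimal

Build a $k$-bit string $z$ by always appending a bit of conditional probability at most $1/2$. Let $\omega=z000\cdots$, and let $T$ be the set of its prefixes. Then $T$ has a program of length $k+O(1)$, every position is selected, and $e_n\ge1/2$ for $n\le k$. Thus $\sum_{n\in J} e_n^\gamma\ge2^{-\gamma}k$.

### Proof of Theorem 2

We let the threshold depend on the position. Given rationals $\varepsilon_1,\varepsilon_2,\ldots\in(0,1)$, mark strings of length $n$ using $\varepsilon_n$. In (3), replace $\varepsilon^{|S|}$ by $\prod_{y\in S}\varepsilon_{|y|}$. The check at $x$ in Lemma 4 goes through with $\varepsilon_{|x|+1}$ inside the bracket, so $B$ is still a semimeasure. For the program deciding $T$ and for $z=\omega_{\le N}$, inequality (5) becomes

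$$
B(z)\ge M(z)\prod_{n\in J,\ n\le N}\bigl(1+\varepsilon_n\mathbf 1[\varepsilon_n<e_n]\bigr).
$$

Let $L_n=\lceil2\log(n+1)\rceil$. Choose the $\varepsilon_n$ independently, with $\varepsilon_n$ uniform on $\{2^{-1},\dots,2^{-L_n}\}$. The average $\mathbb EB$ is a semimeasure. It is lower semicomputable uniformly in $p$, because $B(z)$ depends only on the first $|z|$ thresholds. Mixing over $p$ as before gives $\mathbb EB\le c'4^{|p|}M$ for a single constant $c'$.

Put $a_n=\mathbb E\bigl(\varepsilon_n\mathbf 1[\varepsilon_n<e_n]\bigr)\in[0,1]$. By independence, $\prod_{n\in J,\,n\le N}(1+a_n)\le c'4^k$ for all $N$. Hence

$$
\sum_{n\in J}a_n\le2k+O(1).
$$

If $e_n>2^{-L_n}$, one possible value of $\varepsilon_n$ lies in $[e_n/2,e_n)$, and so $a_n\ge e_n/(2L_n)$. Otherwise $e_n\le(n+1)^{-2}$. In both cases $e_n/L_n\le2a_n+(n+1)^{-2}$. Summing over $J$ proves the theorem. $\blacksquare$

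## 4. The matching lower bound

The recursion in this section follows the idea of Andreev and Kumok [1]: put a small weight on a node, work in its subtrees one at a time, and gain a harmonic sum. We charge the weight we spend to $M$ itself. This lets all scales share one budget and avoids the factor $\log^2\log N$ lost in [2].

**Proposition 6.** There is a lower semicomputable $w:\{0,1\}^*\to[0,\infty)$ with $\sum_xw(x)\le2$ and the following property. For every integer $s\ge2$, some string $z$ of length $2^{O(s)}$ satisfies

$$
\sum_{x\sqsubseteq z}\frac{w(x)}{M(x)}\ge s .
$$

*Proof.* We run one computable process for each $s$, all in parallel. Process $s$ assigns weights only to extensions of $0^s1$, each at most once. Unassigned weights are $0$. Each process has its own stage counter $t$, which starts at $0$ and never decreases.

For process $s$, put

$$
r=4s+6,\qquad R=2^r,\qquad H=(s-1)R .
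$$

For $0\le h\le H$, put $s_h=1+h/R$ and $u_h=R^{h-H-2}$. Thus $s_0=1$ and $s_H=s$. Define

$$
\sigma_t(x)=s-\sum_{y\sqsubset x}\frac{w(y)}{M_t(y)} .
$$

**The procedure.** A call $\mathrm{Visit}(x,h)$ first sets $w(x)=u_h$. Let $W$ denote the total weight assigned so far by this call and its subcalls. The call's *test* is the inequality

$$
\sigma_t(x)M_t(x)>s_hW.
$$

- If $h=0$, the call increases $t$ until the test holds, and then returns.
- If $h>0$, it calls $\mathrm{Visit}(xv,h-1)$ for successive $v\in\{0,1\}^{2r}$. Whenever a subcall returns, it performs the test at the current stage, and returns if the test holds.

Process $s$ makes the top-level calls $\mathrm{Visit}(0^s1v,H)$ for successive $v\in\{0,1\}^{2r}$. During a call at $x$, the weights on prefixes of $x$ do not change, so $\sigma_t(x)$ is nondecreasing in $t$.

**Claim.** A call at height $h$ assigns total weight at most $Ru_h$, whether or not it returns. It never runs out of strings $v$.

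We use induction on $h$. The case $h=0$ is clear. Let $h>0$ and $u=u_h$. Suppose that the first $m$ subcalls, at $y_1,\dots,y_m$, returned at stages $t_1\le\dots\le t_m$, and that the test at $x$ failed each time.

Let $W_0=u$, let $W_j$ be the value of $W$ after the $j$-th subcall, and put $d_j=W_j-W_{j-1}$. By induction, $u/R\le d_j\le u$. At stage $t=t_j$, the test succeeded at $y_j$ and failed at $x$:

$$
\Bigl(\sigma_t(x)-\frac u{M_t(x)}\Bigr)M_t(y_j)>s_{h-1}d_j,
\qquad
\sigma_t(x)M_t(x)\le s_hW_j .
$$

It follows that $\sigma_t(x)>0$ and

$$
\frac{M_t(y_j)}{M_t(x)}\ge\frac{s_{h-1}d_j}{s_hW_j}\ge\frac{d_j}{2W_j}.
$$

Substituting this into the successful test gives

$$
\sigma_t(x)M_t(y_j)\ge s_{h-1}d_j+\frac{u\,d_j}{2W_j}.
$$

The left side is nondecreasing for $t\ge t_j$. So we may sum over $j$ at stage $t=t_m$. Since $M_t$ is a semimeasure,

$$
s_hW_m\ge\sigma_t(x)M_t(x)\ge s_{h-1}(W_m-u)+\frac u2\sum_{j=1}^m\frac{d_j}{W_j}. \tag{6}
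$$

For $\rho\in[1,2]$ we have $1-1/\rho\ge\frac12\log\rho$, by concavity in $\log\rho$. Apply this to $\rho=W_j/W_{j-1}$, and write $q=W_m/u$. The last sum in (6) is then at least $\frac12\log q$, so (6) yields

$$
\log q\le4(s+q/R).
$$

This is impossible for $q\in[R/2,R]$, where the left side is at least $4s+5$ and the right side is at most $4s+4$.

The ratio $W/u$ starts at $1$ and grows by at most $1$ per subcall. Hence it is below $R/2$ at every failed test, and it never exceeds $R/2+1\le R$. Since $d_j\ge u/R$, there are fewer than $R^2/2$ failed tests, while $R^2$ strings $v$ are available. This proves the claim.

**Total weight.** For a top-level call at $x$ we have $\sigma_t(x)=s=s_H$. If the call returns, its test gives

$$
M(x)>W\ge u_H=R^{-2}.
$$

The top-level strings of all processes together form a prefix-free set, so their $M$-values sum to at most $1$. Thus the returning top-level calls assign total weight at most $1$. For the same reason, in each process one of the $R^2$ top-level calls never returns. That call assigns at most $Ru_H=2^{-4s-6}$. Altogether $\sum_xw(x)\le2$.

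**The string $z$.** The recursion tree is finite, so process $s$ waits forever in some call $\mathrm{Visit}(z,0)$. The failure of its test says that $\sum_{x\sqsubseteq z}w(x)/M_t(x)\ge s$ for all large $t$. Let $t\to\infty$. Finally, $|z|=s+1+2r(H+1)=2^{O(s)}$. $\square$

### Proof of Theorem 3

Let $\tilde x$ be the string $x$ with every bit doubled. Both

$$
x\mapsto M(\tilde x)
\qquad\text{and}\qquad
y\mapsto\frac14\sum_{(x,b):\ y\sqsubseteq\tilde xb\bar b}w(x)
$$

are lower semicomputable semimeasures. So for some constant $c$, all $x$ and $b$ satisfy $M(\tilde x)\le cM(x)$ and $w(x)\le cM(\tilde xb\bar b)$.

For large $N$, apply Proposition 6 with $s=\Omega(\log N)$ chosen so that $2|z|+2\le N$. Let $\omega=\tilde z000\cdots$. For each $x\sqsubseteq z$, the position $n=2|x|+2$ is selected. With $b=\omega_n$,

$$
e_n\ge\frac{M(\tilde xb\bar b)}{M(\tilde x)}\ge\frac{w(x)}{c^2M(x)} .
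$$

Summing over $x\sqsubseteq z$ gives $\sum_{n\in J,\,n\le N}e_n\ge s/c^2=\Omega(\log N)$. $\blacksquare$

Thus each of the factors $k$ and $\log N$ in Theorem 2 is necessary. I do not claim that their product is optimal when both grow.
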